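\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Tight complex spherical $3$-codes by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a finite set of unit vectors in $\mathbb{C}^d$.
We call $X$ a complex spherical $3$-code if its distinct vectors have
exactly three inner products, not all of them real.
A $3$-code is tight if it meets the bound of Roy and Suda, which is $4$ for
$d=1$ and $d^2+2d$ for $d\geq 2$.
Nozaki and Suda (2018) proved, by means of complex spherical designs and
association schemes, that tight $3$-codes occur only for $d=1,2$, and they
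found the inner products of these codes.
We give a short proof of their theorem by elementary linear algebra.
The proof yields the stronger bound $|X|\leq d(d+5)/2$ for $d\geq 3$.
\end{abstract}

\section{Introduction}
Let $\Omega(d)$ be the set of unit column vectors in $\mathbb{C}^d$.
For a finite subset $X$ of $\Omega(d)$, we write
\[
D(X)=\{\bs{x}^*\bs{y} \mid \bs{x},\bs{y}\in X,\ \bs{x}\ne\bs{y}\}
\]
for its {\it angle set}.
If $D(X)$ has $s$ elements and is not contained in $\mathbb{R}$, then $X$ is
called a {\it complex spherical $s$-code}.
Two codes are {\it isomorphic} if a unitary matrix carries one onto the other.
The basic question is how many points an $s$-code in $\Omega(d)$ can have.

On the real sphere, Delsarte, Goethals, and Seidel \cite{DGS77} bounded the
size of a set with $s$ inner products by using a polynomial that vanishes on
the angle set but not at $1$.
Roy and Suda \cite{RS14} carried this method over to $\Omega(d)$; for later
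work on complex codes, see \cite{KSY22,W25}.
The extremal $2$-codes were described in terms of tournaments and skew
Hadamard matrices in \cite{NS16}.
For a $3$-code $X$ in $\Omega(d)$, the bound of Roy and Suda, in the form
stated in \cite{NS18}, is
\begin{equation}\label{eq:RS}
|X|\leq
\begin{cases}
4 & \text{if } d=1,\\
d^2+2d & \text{if } d\geq 2,
\end{cases}
\end{equation}
and $X$ is called {\it tight} when equality holds.
The main theorem of Nozaki and Suda \cite{NS18} says that a tight $3$-code has
$d=1$ or $d=2$, and it gives the angle set in both cases.
Their proof is the only one we know of.
It uses results of \cite{RS14} to make $X$ a complex spherical design and
then an association scheme. It next solves for the Krein parameters, computes
the second eigenmatrix, and ends with a divisibility argument for a valency.

In this paper, we obtain that theorem from the inequality
\[
|X|\leq N(d):=\frac{d(d+1)}{2}+2d+1
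\]
and its case of equality.
The bound \eqref{eq:RS} comes from a linear combination of
$t\bar t,t,\bar t,1$ that vanishes on $D(X)$.
Our starting point is to replace $t\bar t$ by $t^2$.
The gain is that there are only $d(d+1)/2$ products $z_iz_j$ of coordinates,
against $d^2$ products $z_i\bar z_j$.
The new polynomial may vanish at $1$, and then the usual method gives nothing.
In that case, however, the products $z_iz_j$ satisfy so many linear relations
on $X$ that the same bound follows by counting monomials.
No harmonic polynomials, designs, association schemes, or divisibility
arguments are needed, and we do not assume \eqref{eq:RS}.
The paper \cite{NS18} also classifies the largest $3$-codes in $\Omega(3)$ by
computer; that separate result is not treated here.

Our tools are classical, and we prove what we use.
Lemma~\ref{lem:sum} is the matrix form of Cochran's theorem \cite{C34}.
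It takes the place of \cite[Theorems~4.2 and~5.4]{RS14}, which give the bound
and its consequences in the case of equality for a general polynomial that
does not vanish at $1$.
The count in Lemma~\ref{lem:few} is a weak form of Macaulay's bound on the
growth of a Hilbert function \cite{M27}.
Standard monomials were applied to real $s$-distance sets by Heged\"us and
R\'onyai \cite{HR21}.
A related count of ranks, based on $t\bar t$, was used for equiangular tight
frames by Fickus, Jasper, and Mixon \cite{FJM26}.

The remaining sections are arranged in the following way.
Section~\ref{sec:mat} contains two facts on matrices.
Section~\ref{sec:poly} bounds the size of a $3$-code on which few quadratic
functions are independent.
In Section~\ref{sec:tight}, we prove the new bound and determine the tight
$3$-codes.

\section{Results on matrices}\label{sec:mat}
In this section, we fix notation and record two lemmas on ranks.
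Let $X$ be a finite set in $\Omega(d)$, and put
\[
n=|X|,\qquad m=\frac{d(d+1)}{2}.
\]
We identify a row vector indexed by $X$ with a complex-valued function on $X$.
Let $z_1,\ldots,z_d$ be the coordinate functions.
Let $\bs{G}=(\bs{x}^*\bs{y})_{\bs{x},\bs{y}\in X}$ be the Gram matrix of $X$.
Its rows are linear combinations of $z_1,\ldots,z_d$, so $\bs{G}$ and its
entrywise conjugate $\overline{\bs{G}}$ have rank at most $d$.
We write $\bs{G}\circ\bs{G}$ for the entrywise square of $\bs{G}$,
$\bs{I}$ for the identity matrix, and $\bs{J}$ for the all-ones matrix.

\begin{lemma}\label{lem:square}
The row space of $\bs{G}\circ\bs{G}$ is the span of the functions $z_iz_j$
on $X$. In particular, $\Rank(\bs{G}\circ\bs{G})\leq m$.
\end{lemma}
\begin{proof}
Let $\bs{U}$ be the $d^2\times n$ matrix with rows $z_iz_j$
$(1\leq i,j\leq d)$. Then $\bs{G}\circ\bs{G}=\bs{U}^*\bs{U}$.
This matrix has the same null space as $\bs{U}$, and hence the same row space.
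\end{proof}

\begin{lemma}\label{lem:sum}
Let $\bs{E}_1,\ldots,\bs{E}_k$ be complex matrices of order $n$ such that
$\sum_i\bs{E}_i=\bs{I}$ and $\Rank(\bs{E}_i)\leq r_i$.
Then $n\leq\sum_i r_i$. If equality holds, then $\tr(\bs{E}_i)=r_i$ and
$\bs{E}_i\bs{E}_j=\delta_{ij}\bs{E}_i$ for all $i,j$.
\end{lemma}
\begin{proof}
Let $V_i$ be the column space of $\bs{E}_i$.
Since $\bs{v}=\sum_i\bs{E}_i\bs{v}$ for every $\bs{v}$, we have
$\mathbb{C}^n=\sum_iV_i$, which gives the inequality.
If equality holds, then $\dim V_i=r_i$ and the sum is direct.
Thus $\bs{E}_i$ is the projection onto $V_i$ along the other summands.
\end{proof}

\section{Polynomial functions on a $3$-code}\label{sec:poly}
In this section, we count the points of a $3$-code $X$ by counting monomials.
Let $\mathcal{P}_k$ be the space of functions on $X$ given by complex
polynomials of degree at most $k$ in $z_1,\ldots,z_d$.
The conjugates $\bar z_i$ are not allowed.

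\begin{lemma}\label{lem:few}
Let $X$ be a $3$-code in $\Omega(d)$ with $d\geq2$.
If $\dim\mathcal{P}_2\leq\dim\mathcal{P}_1+d$, then $|X|<N(d)$.
\end{lemma}
\begin{proof}
Note that $1\notin D(X)$. For $\bs{x}\in X$, the cubic function
$\bs{y}\mapsto\prod_{\gamma\in D(X)}(\bs{x}^*\bs{y}-\gamma)$ on $X$ is
therefore non-zero exactly at $\bs{x}$. Hence $\dim\mathcal{P}_3=n$.

Order the monomials in $z_1,\ldots,z_d$ first by degree and then
lexicographically. Call a monomial {\it standard} if, as a function on $X$,
it is not a linear combination of smaller monomials.
Since multiplication by a monomial preserves the order, every divisor of a
standard monomial is standard.
Let $M_k$ be the set of standard monomials of degree $k$.
Then $M_0\cup\cdots\cup M_k$ is a basis of $\mathcal{P}_k$.
It follows that $|M_2|\leq d$ and
\[
n=|M_0|+|M_1|+|M_2|+|M_3|\leq 1+2d+|M_3|.
\]

It remains to show that $|M_3|<m$.
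To $z_iz_jz_k\in M_3$ with $i\leq j\leq k$, we assign the subset
$\{z_iz_j,z_jz_k\}$ of $M_2$. This subset determines $i,j,k$, and $M_2$ has at
most $d+\binom{d}{2}=m$ subsets of size one or two.
Thus $|M_3|\geq m$ is possible only if $|M_2|=d$ and all these subsets are
assigned. An assigned singleton has the form $\{z_i^2\}$, so $M_2$ would then
consist of $d\geq2$ squares. But a pair of distinct squares is never assigned,
because $z_iz_j$ and $z_jz_k$ have a common variable.
\end{proof}

\section{Tight complex spherical $3$-codes}\label{sec:tight}
In this section, we prove the bound $N(d)$ and deduce the theorem of Nozaki
and Suda. The angle set of a $3$-code $X$ is closed under conjugation, so
$D(X)=\{\alpha,\overline{\alpha},\beta\}$ with $\alpha\notin\mathbb{R}$ and
$\beta\in\mathbb{R}$.

\begin{theorem}\label{thm:bound}
Every $3$-code $X$ in $\Omega(d)$ satisfies $|X|\leq N(d)$.
Equality is possible only in the following two cases:
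\begin{enumerate}
\item $d=1$ and $D(X)=\{\pm\sqrt{-1},-1\}$,
\item $d=2$ and $D(X)=\{\pm\sqrt{-1}/\sqrt{3},-1\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $d=1$. All inner products have modulus $1$, so $\beta=-1$.
We may assume $1\in X$. Then $X\subseteq\{1\}\cup D(X)$ and $n\leq4=N(1)$.
If $n=4$, then $-1,\alpha\in X$, and so $-\alpha\in D(X)$.
This forces $-\alpha=\overline{\alpha}$, that is, $\alpha=\pm\sqrt{-1}$.

Suppose $d\geq2$. Three homogeneous linear equations in four unknowns have a
non-zero solution, so there exist $a,b,c,e\in\mathbb{C}$, not all zero, such
that
\[
F(t)=at^2+bt+c\bar t+e
\]
vanishes on $D(X)$. Applying $F$ to each entry of $\bs{G}$, we obtain
\begin{equation}\label{eq:key}
a\,\bs{G}\circ\bs{G}+b\,\bs{G}+c\,\overline{\bs{G}}+e\bs{J}=F(1)\bs{I}.
\end{equation}

{\it Case 1: $F(1)=0$.}
The points $1,\alpha,\overline{\alpha}$ are not collinear, because
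$\re\alpha<1$. No non-zero affine function on the real plane vanishes at all
three, and hence $a\neq0$.
Let $W$ be the row space of $\overline{\bs{G}}$.
By \eqref{eq:key}, every row of $\bs{G}\circ\bs{G}$ lies in $\mathcal{P}_1+W$.
Thus $\mathcal{P}_2\subseteq\mathcal{P}_1+W$ by Lemma~\ref{lem:square}.
Since $\dim W\leq d$, Lemma~\ref{lem:few} gives $n<N(d)$.

{\it Case 2: $F(1)\ne0$.}
Rescale $F$ so that $F(1)=1$.
The four terms on the left of \eqref{eq:key} have ranks at most $m,d,d,1$.
By Lemma~\ref{lem:sum}, we have $n\leq m+2d+1=N(d)$.

Assume now that $n=N(d)$. The four terms have traces $an,bn,cn,en$, so
Lemma~\ref{lem:sum} gives $(a,b,c,e)=(m,d,d,1)/n$ and
\begin{equation}\label{eq:proj}
\bs{G}^2=\frac{n}{d}\,\bs{G},\qquad
\bs{G}\overline{\bs{G}}=\bs{O},\qquad
\bs{G}\bs{J}=\bs{O}.
\end{equation}
The equation $F(\alpha)=0$ becomes $m\alpha^2+2d\re\alpha+1=0$.
Hence $\alpha^2$ is real. As $\alpha$ is not real, we get $\re\alpha=0$ and
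$\alpha^2=-1/m$.

Fix $\bs{x}\in X$, and let $k$ be the number of $\bs{y}\in X$ with
$\bs{x}^*\bs{y}\in\{\alpha,\overline{\alpha}\}$.
By \eqref{eq:proj}, the $(\bs{x},\bs{x})$-entry of
$\bs{G}^2-\bs{G}\overline{\bs{G}}$ is
\[
\frac{n}{d}
=\sum_{\bs{y}\in X}\bigl(|\bs{x}^*\bs{y}|^2-(\bs{x}^*\bs{y})^2\bigr)
=\frac{2k}{m}.
\]
Thus $k=n(d+1)/4$, and $k<n$ forces $d=2$.
Then $m=3$, $n=8$, and $k=6$. In particular $\alpha=\pm\sqrt{-1}/\sqrt{3}$,
and the row of $\bs{G}$ indexed by $\bs{x}$ consists of $1$, $\beta$, and six
purely imaginary entries. Its sum is zero by \eqref{eq:proj}, so $\beta=-1$.
\end{proof}

In particular, $|X|\leq N(d)-1=d(d+5)/2$ for $d\geq3$.
The theorem of Nozaki and Suda is now immediate.

\begin{theorem}[\cite{NS18}]\label{thm:tight}
The bound \eqref{eq:RS} holds for every $3$-code $X$ in $\Omega(d)$.
If $X$ is tight, then either $d=1$ and $D(X)=\{\pm\sqrt{-1},-1\}$, or $d=2$
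and $D(X)=\{\pm\sqrt{-1}/\sqrt{3},-1\}$.
\end{theorem}
\begin{proof}
We have $N(1)=4$, and $d^2+2d-N(d)=(d-2)(d+1)/2\geq0$ for $d\geq2$.
Hence Theorem~\ref{thm:bound} implies \eqref{eq:RS}, and a tight $3$-code
attains equality in Theorem~\ref{thm:bound}.
\end{proof}

The uniqueness of the two tight codes, which was obtained by computer in
\cite{NS18}, can also be read off from the proof of Theorem~\ref{thm:bound}.
For $d=1$, we found $X=\{\pm1,\pm\sqrt{-1}\}$ up to isomorphism.
For $d=2$, each row of $\bs{G}$ contains $-1$, so
$X=\{\pm\bs{x}_0,\pm\bs{x}_1,\pm\bs{x}_2,\pm\bs{x}_3\}$.
After choosing coordinates and signs, we have
\[
\bs{x}_0=(1,0)^T,\qquad
\bs{x}_j=\frac{1}{\sqrt{3}}\bigl(\sqrt{-1},\sqrt{2}\,w_j\bigr)^T,\quad
|w_j|=1\quad(j=1,2,3).
\]
For $1\leq i<j\leq 3$, the number $\bs{x}_i^*\bs{x}_j=(1+2\overline{w_i}w_j)/3$
is not $-1$, and it equals $\pm\sqrt{-1}/\sqrt{3}$ if and only if
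$\overline{w_i}w_j$ is a primitive cube root of unity.
Multiplying the second coordinate by $\overline{w_1}$, we may therefore take
$w_1,w_2,w_3$ to be the three cube roots of unity.
Conversely, this choice gives a $3$-code with eight points.

\begin{remark}
Case~1 does occur. For $d\geq2$, let $X$ consist of the $3d$ multiples of the
standard basis vectors by cube roots of unity; this is the union of orthogonal
triangles considered in \cite{NS18}.
Then $F(t)=t^2-\bar t$ vanishes both on $D(X)$ and at $1$.
\end{remark}

\end{document}
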